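# Exact spreading sets and forced waves for monotone systems without translation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study order-preserving maps on functions of $x\in\mathbb R^d$ that become translation invariant as $x_d\to\pm\infty$, with no monotonicity assumed on the habitat. For maps of KPP type we determine the spreading set exactly. On each side of the interface it is the Wulff shape of the limiting dispersion relation, truncated from below by a growth rate of the interface. For general maps we give a necessary and sufficient condition for upward convergence. We also weaken the hypotheses for the existence of forced waves, and find the existence threshold in the KPP case.

## 1. Previous results and what is new

Yi and Zhao [1] consider an order-preserving map $Q$ on functions of $x\in\mathbb R$ whose translates converge to maps $Q_\pm$ at $\pm\infty$. The model case is the time-one map of an equation with a shifting habitat, in the moving frame. They assume that:

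- $Q_+$ spreads to a state $r^*$ with leftward and rightward speeds $c_-^*,c_+^*$, and $Q_-$ drives all orbits to $0$;
- the habitat improves monotonically to the right (their hypothesis (A1));
- $Q$ is subhomogeneous, or is approximated from below by subhomogeneous maps.

Their main results, Theorems 3.1–3.3, say that compactly supported data spread to $r^*$ on $\max(0,-c_-^*)<x/n<c_+^*$ and decay outside the closure of this range. If $c_-^*>0$ and certain orbits are precompact, a fixed point (a forced wave) connects $0$ to $r^*$.

**The best abstract results** are in [2, 3]. In [2], (A1) is removed from the upward convergence theorem, and two favourable limits and some non-monotone maps are allowed. A sequence of subhomogeneous minorants with speeds tending to $c_\pm^*$ is still required. The paper [3] treats the setting of [1] without (A1), and leaves three gaps.

- Its Theorems 2.1–2.2 do not decide the range $0<x/n<-c_-^*$.
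- Its existence result, Theorem 2.3, still needs (A1) when $c_+^*\le0$.
- For $c_-^*<0$ it states that in general "it is uncertain whether there is a nontrivial fixed point".

Theorem 2.1 of [3] is stated without subhomogeneous minorants, but is deduced from [2]. Example 2 below shows that it needs an additional hypothesis.

**Exact speeds** are known for particular scalar equations on the line, where the interface can pull a distant front [4]. Lam and Yu [5] treat KPP equations, also with delay, whose growth rate does not exceed the larger of its limits. Giletti, Girardin and Matano [6] treat a moving patch. Lam, Nadin and Yu [7] treat general profiles for the Fisher–KPP equation. Jin and Wang [8] treat time-periodic limits when the growth rate lies between them.

**This paper proves the following.**

1. Theorem 1 gives the exact spreading set, and the exact decay rate outside it, for abstract KPP maps in every dimension. The transition zone need not be monotone or lie between its limits. Each limit may be favourable or hostile. No compactness, subhomogeneity or principal eigenfunction is assumed. The theorem covers time-periodic cooperative systems with delay and nonlocal dispersal. To my knowledge it is new for $d\ge2$ even for the Fisher–KPP equation.
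2. Theorem 2 replaces the subhomogeneity hypotheses of [1, Theorem 3.1] by a necessary and sufficient condition. It applies to pushed fronts.
3. Theorem 3 proves the existence statement of [1, Theorem 3.3] without (A1), subhomogeneity or strong positivity, for either sign of $c_+^*$. It also answers the question quoted above for KPP maps with a linearly stable hostile side, apart from the critical case.

The iteration of translated bumps comes from [1]. Lemma 5 adapts the subadditive proof of Cramér's theorem [9]. Rate functions attached to an interface appear in [10], and the truncation of the action at zero goes back to Freidlin [11]. Paths that follow a line and then leave it appear in road–field models [12].

## 2. Setting and results

Let $M$ be a compact space. Let $X$ be the space of bounded continuous real functions on $M\times\mathbb R^d$, with supremum norm $\|\cdot\|$ and nonnegative cone $X_+$. Systems are included by replacing $M$ with $M\times\{1,\dots,N\}$. A map on $X_+$ is called *continuous* if it preserves bounded, locally uniform convergence.

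Write $x=(x',x_d)$, $|x|=\max_i|x_i|$, $|\xi|_1=\sum_i|\xi_i|$, $\mathbf e=(0,\dots,0,1)$ and $H_\pm=\{\pm x_d>0\}$. Put
$$T_y\psi(\theta,x)=\psi(\theta,x-y),\qquad Q_y=T_{-y}QT_y,\qquad e_\xi(\theta,x)=e^{-\xi\cdot x},$$
$$h(\theta,x)=\prod_i(1-|x_i|)_+,\qquad h_y=T_yh,\qquad B_y=M\times\{|x-y|\le1\}.$$
Then $0\le h_y\le \mathbf 1_{B_y}$ and $\sum_{j\in\mathbb Z^d}h_j=1$. Orbits are written $u_n=Q^n\varphi$.

We always assume the following.

- **(M1)** $Q:X_+\to X_+$ is continuous and order preserving, its orbits are bounded, and $Q_y=Q$ whenever $y_d=0$.
- **(M2)** There are continuous maps $Q_\pm$ such that $Q_y\psi\to Q_\pm\psi$ locally uniformly as $y_d\to\pm\infty$, for each $\psi\in X_+$.
- **(M3)** There are $r_\pm\in C(M)$, each strictly positive or identically zero, such that $Q_\pm^n[s]\to r_\pm$ uniformly for every constant $s>0$.

The maps $Q_\pm$ are order preserving and commute with all translations. The hypotheses of [1] imply (M1)–(M3) with $d=1$, $r_+=r^*$ and $r_-=0$. Theorem 2 uses (M2) and (M3) only for the sign $+$.

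We call $Q$ a **KPP map** if there is a positive linear operator $L$, on the space $\mathcal E$ of continuous functions of at most exponential growth, with the following properties.

- **(K1)** For every $\xi\in\mathbb R^d$ there is $C_\xi$ with $Le_\xi\le C_\xi e_\xi$.
- **(K2)** $Q\psi\le L\psi$ on $X_+$, and $\|Q\psi-L\psi\|=o(\|\psi\|)$ as $\|\psi\|\to0$.
- **(K3)** There is an integer $m\ge1$ such that $\inf_{|x-y|\le1}\min_{B_x}L^kh_y>0$ for each $k\ge m$.
- **(K4)** For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $n\ge0$ and all $x,y$,
$$\max_{B_x}L^nh_y\le C_\varepsilon\Big(e^{\varepsilon n}\min_{B_x}L^{n+m}h_y+e^{-n/\varepsilon}\Big).$$

Condition (K4) is a Harnack inequality on the exponential scale only. Section 7 verifies it for equations with no smoothing effect.

By Lemma 4 below, $L_y=T_{-y}LT_y$ has limits $L_\pm$ as $y_d\to\pm\infty$. With $g_{\xi'}=e^{-\xi'\cdot x'}(1-|x_d|)_+$, define
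$$\Lambda_\pm(\xi)=\lim_{n\to\infty}\frac1n\log\max_\theta (L_\pm^ne_\xi)(\theta,0),\qquad 
\lambda(\xi')=\limsup_{n\to\infty}\frac1n\log\max_\theta (L^ng_{\xi'})(\theta,0).$$
These are the dispersion relations of the two limits and of the interface. Set
$$\hat\lambda(\xi')=\inf_{s\ge1}\frac{\lambda(s\xi')}{s},\qquad \Gamma_\pm(\xi)=\max\{\Lambda_\pm(\xi),\hat\lambda(\xi')\},$$
$$\rho_\pm(w)=\sup_\xi\{\xi\cdot w-\Gamma_\pm(\xi)\},\qquad \mathcal W_\pm=\{w:\rho_\pm(w)\le0\}.$$

**Theorem 1 (exact spreading set).** Let $Q$ be a KPP map. Let $\varphi\in X_+$ have compact support, and suppose that $u_{n_0}\ge\delta_0h_{y_0}$ for some $n_0$, $y_0$ and $\delta_0>0$. Then, for each sign:

1. If $K\subset\overline{H_\pm}$ is closed and disjoint from $\mathcal W_\pm$, then $\sup_{M\times nK}u_n\to0$ exponentially fast.
2. If $K\subset H_\pm\cap\operatorname{int}\mathcal W_\pm$ is compact, then $\sup_{M\times nK}|u_n-r_\pm|\to0$.
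3. Uniformly in $\theta$, and locally uniformly for $w\in H_\pm\cap\operatorname{int}\{\rho_\pm<\infty\}$,
$$\frac1n\log u_n(\theta,nw)\to-\max\{0,\rho_\pm(w)\}.$$

For $d=1$, $\lambda$ is a number and $\hat\lambda=\min(\lambda,0)$. On a side with $r_\pm>0$ we then have
$$\mathcal W_\pm=\Big[-\inf_{\mu>0}\frac{\Gamma_\pm(-\mu)}\mu,\ \inf_{\mu>0}\frac{\Gamma_\pm(\mu)}\mu\Big],\qquad \Gamma_\pm=\max\{\Lambda_\pm,\min(\lambda,0)\}.$$
Under (A1) we have $L\le L_+$, so $\lambda\le\inf\Lambda_+$ and $\Gamma_+=\Lambda_+$. This is why the interface does not appear in the speeds of [1].

The next result uses no linearization. For an open set $U\subset\mathbb R^d$, say that **(UC) holds on $U$** if $r_+>0$ and
$$\sup_{M\times nK}|Q_+^n[\delta h]-r_+|\to0\quad\text{for all }\delta>0\text{ and all compact }K\subset U.$$
In [1], $U=(-c_-^*,c_+^*)$.

**Theorem 2 (upward convergence).** Let (UC) hold on $U$, with $U\cap H_+\ne\emptyset$. For any orbit, the following are equivalent.

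- **(a)** For every compact $K\subset U$,
$$\lim_{\alpha\to\infty}\sup\{|u_n(\theta,x)-r_+(\theta)|:\ \theta\in M,\ n\ge\alpha,\ x\in nK,\ x_d\ge\alpha\}=0.$$
- **(b)** There are $\delta>0$, $n_k$ and $y_k$ with $(y_k)_d\to\infty$ and $u_{n_k}\ge\delta h_{y_k}$.

Suppose further that $Q\ge P$ on $\{0\le\psi\le\underline r\}$, where $P$ satisfies the hypotheses of this theorem with its own state $\underline r$ and its own open set. Suppose that $P[s\psi]\ge sP\psi$ for such $\psi$ and $0\le s\le1$. Then $\delta$ in (b) may be allowed to depend on $k$.

With $\delta$ depending on $k$, (b) follows from the strong positivity hypothesis of [1] or [2]. So one subhomogeneous minorant suffices, and its speeds need not be close to $c_\pm^*$. This matters for pushed fronts, because a subhomogeneous minorant lies below the linearization of $Q$ and cannot exceed the linear speed.

For bounded upper semicontinuous $V\ge0$, put $\overline QV=\inf\{Q\psi:\psi\in X_+,\ \psi\ge V\}$. This extends $Q$.

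**Theorem 3 (forced waves).** Let $d=1$, $r_+>0$ and $r_-=0$. Let $\bar r\in X_+$ satisfy $\inf\bar r>0$ and $Q\bar r\le\bar r$, and put $W=\lim Q^n\bar r$. Then $\overline QW=W$ and $W(\cdot,-\infty)=0$. If $\{Q^n\bar r\}$ is precompact for locally uniform convergence, then $W$ is continuous and $QW=W$. Moreover:

1. If (UC) holds on an open set containing a negative number, then $W(\cdot,+\infty)=r_+$.
2. Let $Q$ be a KPP map and put $c_-=\inf_{\mu>0}\Lambda_+(-\mu)/\mu$. If $\max(c_-,\lambda)>0$, then $W(\cdot,+\infty)=r_+$.
3. If $Q$ is a KPP map with $\max(c_-,\lambda)<0$ and $\Lambda_-(0)<0$, then every orbit tends to $0$ locally uniformly. In particular, there is no nonzero fixed point.

## 3. Comparison with the limit maps

By reflection, it suffices throughout to treat the sign $+$.

**Lemma 1.** If $\psi_k\to\psi$ boundedly and locally uniformly in $X_+$, and $(y_k)_d\to\infty$, then $Q_{y_k}^n\psi_k\to Q_+^n\psi$ in the same sense, for each $n$.

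*Proof.* The functions $\psi_j^-=\inf_{k\ge j}\psi_k$ and $\psi_j^+=\sup_{k\ge j}\psi_k$ are continuous, being locally uniform limits of finite minima and maxima. They converge locally uniformly to $\psi$. For $k\ge j$,
$$Q_{y_k}\psi_j^-\le Q_{y_k}\psi_k\le Q_{y_k}\psi_j^+.$$
Let $k\to\infty$ and then $j\to\infty$, using (M2). The sequence is bounded by $\|Q[s]\|$, where $s=\sup_k\|\psi_k\|$. This proves the case $n=1$, and induction gives the rest. ∎

**Lemma 2.** Let $u_n$ be an orbit, $n_k\to\infty$ and $(x_k)_d\to\infty$. Then
$$\limsup_k\max_\theta\,[u_{n_k}(\theta,x_k)-r_+(\theta)]\le0.$$
Suppose also that there is $\delta>0$ such that, for all fixed $j$ and $R$, we have $u_{n_k-j}\ge\delta$ on $M\times\{|x-x_k|\le R\}$ for large $k$. Then $u_{n_k}(\cdot,x_k)\to r_+$ uniformly.

*Proof.* Fix $j$ and let $\psi_k=T_{-x_k}u_{n_k-j}$, so that $u_{n_k}(\cdot,x_k)=(Q_{x_k}^j\psi_k)(\cdot,0)$. If $s>0$ bounds the orbit, this is at most $Q^j_{x_k}[s](\cdot,0)$, which tends to $Q_+^j[s]$. Under the second hypothesis, $\min(\psi_k,\delta)\to\delta$ locally uniformly, so Lemma 1 gives the asymptotic lower bound $Q_+^j[\delta]$. Now let $j\to\infty$ and use (M3). ∎

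**Lemma 3.** Let (UC) hold on $U$, let $K\subset U$ be compact, and let $0<\delta<\min r_+$. There are $p$ and $Y$ such that
$$Q^j[\delta h_y]\ge\delta h_{y+jw}\qquad(p\le j<2p,\ w\in K,\ y_d\ge Y).$$
If $w_d\ge0$, this holds for all $j\ge p$.

*Proof.* Apply (UC) to a compact neighbourhood of $K$. It gives $p$ such that $Q_+^j[\delta h]\ge(\delta+\min r_+)/2$ on $B_{jw}$ for all $j\ge p$ and $w\in K$. Lemma 1, for the finitely many $j\in[p,2p)$, gives $Y$. If $w_d\ge0$ the inequality can be iterated, and every $j\ge p$ is a sum of integers in $[p,2p)$. ∎

**Proof of Theorem 2.** To get (b) from (a), take for $K$ a cube in $U\cap H_+$.

Assume (b), and decrease $\delta$ so that $\delta<\min r_+$. Apply Lemma 3 to a compact neighbourhood $K'\subset U$ of $K$, and fix $k$ with $(y_k)_d\ge Y$. Then $u_n(\cdot,x)\ge\delta$ whenever
$$n\ge n_k+p,\qquad x_d\ge(y_k)_d,\qquad \frac{x-y_k}{n-n_k}\in K'.$$
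Hence Lemma 2 applies along every sequence with $n\to\infty$, $x\in nK$ and $x_d\to\infty$. This is (a).

For the last assertion, let $\tilde P\psi=\min(P\psi,\underline r)$. Since $P_+\underline r=\underline r$, the limit map of $\tilde P$ agrees with $P_+$ on the invariant set $\{0\le\psi\le\underline r\}$. Fix $\delta<\min\underline r$. The proof of Lemma 3 gives $w\in H_+$, $p$ and $Y$ with $\tilde P^j[\delta h_y]\ge\delta h_{y+jw}$ for $j\ge p$ and $y_d\ge Y$.

For $0\le\psi\le\underline r$ and $0<s\le1$ we have $Q[s\psi]\ge s\tilde P\psi$. By induction, $Q^j[s\delta h_y]\ge s\delta h_{y+jw}$ for such $j$ and $y$. So a single inequality $u_n\ge s\delta h_y$ with $y_d\ge Y$ implies (b). ∎

## 4. The linear problem

In Sections 4 and 5, $Q$ is a KPP map.

**Lemma 4.** There is a positive linear operator $L_+$ on $\mathcal E$ such that $L_y^n\psi\to L_+^n\psi$ locally uniformly as $y_d\to\infty$, for all $n$ and all $\psi\in\mathcal E$. It commutes with translations, satisfies (K1), (K3) and (K4), and $Q_+\le L_+$. Also, $L_y=L$ when $y_d=0$.

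*Proof.* Put $\|\psi\|_b=\|e^{-b|x|}\psi\|$. The function $e^{b|x|}$ is comparable to the sum of the $2d$ functions $e^{\pm bx_i}$. So by (K1) the operators $L_y$ are bounded in each norm $\|\cdot\|_b$, uniformly in $y$. Note also that a sequence bounded in $\|\cdot\|_b$ and converging locally uniformly converges in $\|\cdot\|_{b+1}$.

For $\psi\in X_+$, (K2) gives $\|L_y\psi-s^{-1}Q_y[s\psi]\|\to0$ as $s\to0$, uniformly in $y$. Hence $L_y\psi$ depends only on $y_d$ and, by (M2), converges locally uniformly. Both facts extend to $\mathcal E$ by linearity and truncation. Convergence of the powers follows by induction from the uniform bounds. The stated inequalities pass to the limit. ∎

By translation invariance, $L_+^ne_\xi\le a_ne_\xi$ with $a_n=\max_\theta(L_+^ne_\xi)(\theta,0)$. Thus $a_n$ is submultiplicative, and the limit defining $\Lambda_+$ exists.

Since $h\le e^be^{\pm bx_i}$, (K1) also gives, for each $b>0$, a constant $C_b$ with
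$$L^nh,\ L_+^nh\le e^bC_b^ne^{-b|x|}.\tag{1}$$

We treat two cases together:

- the *bulk* case $(A,Z,g)=(L_+,\ \mathbb R^d,\ e_\xi)$;
- the *interface* case $(A,Z,g)=(L,\ \mathbb R^{d-1}\times\{0\},\ g_{\xi'})$.

In both cases $A$ commutes with $T_z$ for $z\in Z$, and $h\le e^{|\xi|_1}g$. Therefore
$$(A^nh)(\theta,z)\le e^{|\xi|_1}e^{-\xi\cdot z}(A^ng)(\theta,0)\qquad(z\in Z).\tag{2}$$

A **block** is a triple $(p,z,\ell)$, with $p\ge1$ an integer, $z\in Z$ and $\ell\in\mathbb R$, such that
$$\min_{B_z}A^ph>e^{-\ell}.$$
A block satisfies $A^ph\ge e^{-\ell}h_z$, so a sum of blocks is a block. Blocks exist by (K3).

Let $D_+$ (bulk) and $D_0$ (interface) be the closures of the sets of points $(z/p,\ell/p)$. Both are nonempty, closed and convex. They are also *upward closed*, meaning stable under increasing the last coordinate. For a set $D$ put
$$\sigma_D(\xi)=\sup_{(v,a)\in D}(\xi\cdot v-a).$$

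**Lemma 5.** We have $\sigma_{D_+}(\xi)=\Lambda_+(\xi)$ and $\sigma_{D_0}(\xi)=\lambda(\xi')$. These functions are finite and convex.

*Proof.* Fix $\xi$. Let $\sigma>-\infty$ be the left side. Let $\gamma=\limsup\frac1n\log\max_\theta(A^ng)(\theta,0)$ be the right side. By (K1), $\gamma<\infty$.

Apply (2) to the multiples $(kp,kz,k\ell)$ of a block and let $k\to\infty$. This gives $(\xi\cdot z-\ell)/p\le\gamma$. Hence $\sigma\le\gamma$.

Conversely, $g\le e^{|\xi|_1}\sum_{j\in Z\cap\mathbb Z^d}e^{\xi\cdot j}h_{-j}$, and the series converges in $\|\cdot\|_b$ for large $b$. Thus
$$(A^ng)(\theta,0)\le e^{|\xi|_1}\sum_{j\in Z\cap\mathbb Z^d}e^{\xi\cdot j}(A^nh)(\theta,j).$$
By (1) with $b=|\xi|_1+2$, the terms with $|j|>Rn$ sum to $O(C_b^ne^{-Rn})$.

By the definition of $\sigma$, we have $e^{\xi\cdot j}\min_{B_j}A^{n+m}h\le e^{(n+m)\sigma}$. So (K4) bounds each of the remaining $O(n^d)$ terms by
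$$C_\varepsilon\big(e^{\varepsilon n+(n+m)\sigma}+e^{|\xi|_1Rn-n/\varepsilon}\big).$$
It follows that
$$\gamma\le\max\{\log C_b-R,\ \sigma+\varepsilon,\ |\xi|_1R-1/\varepsilon\}.$$
Let $\varepsilon\to0$ and then $R\to\infty$. ∎

A bounded orbit cannot accumulate exponential growth along the interface. For this reason we use only the part $D_0'=D_0\cap\{a\ge0\}$.

**Lemma 6.** The interior of the epigraph $\{(w,a):a\ge\rho_+(w)\}$ is contained in the convex hull $D$ of $D_+\cup D_0'$.

*Proof.* We first show that $\beta:=\sigma_{D_0'}(\xi)\ge\hat\lambda(\xi')$. The number $\beta$ is finite, and $D_0$ contains points with $a>0$. The Lagrange multiplier theorem for convex programs gives $t\ge0$ with
$$\xi\cdot v-(1-t)a\le\beta\quad\text{for all }(v,a)\in D_0.$$
Since $D_0$ is upward closed, $t\le1$.

- If $t<1$, Lemma 5 gives $\lambda(s\xi')/s\le\beta$ for $s=1/(1-t)$.
- If $t=1$, we use $-a\le\lambda(0)$ on $D_0$ to get $\lambda(s\xi')/s\le\beta+\lambda(0)/s$ for all $s\ge1$, and let $s\to\infty$.

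In both cases $\hat\lambda(\xi')\le\beta$. Consequently $\Gamma_+\le\sigma_D<\infty$.

By the Fenchel–Moreau theorem, a nonempty, closed, convex, upward closed set with finite $\sigma$ is the epigraph of the convex conjugate of $\sigma$. Hence $\overline D$ contains the epigraph of $\rho_+$. Finally, $\operatorname{int}\overline D\subset D$ because $D$ is convex. ∎

## 5. Proof of Theorem 1

### Three moves

By (K2), $\|Q^p\psi-L^p\psi\|=o(\|\psi\|)$ for each $p$. This turns strict linear inequalities into nonlinear ones. Each of the following holds for $0<s\le s_0$, with $s_0>0$ independent of $x$, $y$ and $k$.

**Interface move.** For an interface block $(p,z,\ell)$,
$$Q^p[sh_y]\ge se^{-\ell}h_{y+z}\qquad(y_d=0).\tag{3}$$

**Bulk move.** For a bulk block $(p,z,\ell)$, Lemma 4 gives $Y$ such that
$$Q^p[sh_y]\ge se^{-\ell}h_{y+z}\qquad(y_d\ge Y).\tag{4}$$

**Connection.** There is $b_0>0$ such that
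$$sL^kh_y\ge Q^k[sh_y]\ge se^{-b_0k}h_x\qquad(k\ge m,\ |x-y|\le\lfloor k/m\rfloor).\tag{5}$$
For $m\le k<2m$ this follows from (K3). A general $k\ge m$ is a sum of $\lfloor k/m\rfloor$ such integers, and we iterate.

### Upper bound

**Proposition 7.** For every $\xi$ and every $\gamma>\Gamma_+(\xi)$ there is $C$ such that $u_n(\theta,x)\le Ce^{\gamma n-\xi\cdot x}$ whenever $x_d\ge0$.

*Proof. Step 1.* We claim that for any $\xi'$, any $\gamma_0>\lambda(\xi')$ and any compactly supported $\chi\in X_+$, there are $C,b\ge0$ with
$$L^n\chi\le Ce^{\gamma_0n-\xi'\cdot x'+b|x_d|}\quad\text{for all }n.\tag{6}$$
By (5), $\chi\le CL^kh$ for some $k$, so we may take $\chi=h$. By (1), there is $R$ such that (6) holds for $|x|>Rn$.

Choose $\varepsilon>0$ with $\lambda(\xi')+2\varepsilon\le\gamma_0$ and $1/\varepsilon\ge|\gamma_0|+R|\xi'|_1$. For $|x|\le Rn$ put $k=m(1+\lceil|x_d|\rceil)$. By (5), (2) and the definition of $\lambda$,
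$$e^{-b_0k}\min_{B_x}L^{n+m}h\le(L^{n+m+k}h)(\theta,(x',0))\le Ce^{-\xi'\cdot x'}e^{(\lambda(\xi')+\varepsilon)(n+m+k)}.$$
Insert this into (K4). Since $e^{-n/\varepsilon}\le e^{\gamma_0n-\xi'\cdot x'}$ for $|x|\le Rn$, we obtain (6).

*Step 2.* As $\gamma>\hat\lambda(\xi')$, there is $s\ge1$ with $s\gamma>\lambda(s\xi')$. Apply (6), with $s\xi'$ and $s\gamma$, to $u_n\le L^n\varphi$. The orbit is bounded, so $u_n\le Cu_n^{1/s}$. With new constants,
$$u_n\le Ce^{\gamma n-\xi'\cdot x'+b|x_d|}.\tag{7}$$

*Step 3.* As $\gamma>\Lambda_+(\xi)$, there is $p$ with $L_+^pe_\xi\le\frac14e^{\gamma p}e_\xi$. We have $e^{\xi\cdot x}(L^pe_\xi)(\theta,x)=(L_x^pe_\xi)(\theta,0)$. So Lemma 4 gives $Y\ge0$ with
$$L^pe_\xi\le\tfrac12e^{\gamma p}e_\xi\quad\text{on }\{x_d\ge Y\}.$$

Let $\omega_n$ be the supremum of $u_ne^{\xi\cdot x-\gamma n}$ over $M\times\{x_d\ge Y\}$. It is finite by (K1). Put $\zeta=(\xi',\max(b,\xi_d))$. Using (7) on $\{x_d\le Y\}$, we get
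$$u_n\le e^{\gamma n}(\omega_ne_\xi+Ce_\zeta)\quad\text{everywhere}.$$
Now apply $L^p$. On $\{x_d\ge0\}$ we have $L^pe_\zeta\le C_\zeta^pe_\zeta\le C_\zeta^pe_\xi$. Hence $\omega_{n+p}\le\frac12\omega_n+C'$, and $\omega_n$ is bounded. The strip $0\le x_d\le Y$ is covered by (7). ∎

### Lower bound

**Proposition 8.** Let $w\in H_+\cap\operatorname{int}\{\rho_+<\infty\}$ and $a>\rho_+(w)$. There are a neighbourhood $V$ of $w$ and $s_0>0$ such that $u_n\ge s_0e^{-n\max(a,0)}$ on $M\times nV$ for all large $n$.

*Proof.* Fix $a'\in(\rho_+(w),a)$. Since $\rho_+$ is continuous at $w$, the point $(w,a')$ is interior to its epigraph. Choose $\eta\in(0,1)$ so small that:

- $a'+(1+b_0)\eta<a$ and $w_d>\eta/(2m)$;
- the point $(1-\eta)^{-1}(w-\frac{\eta}{2m}\mathbf e,\ a')$ is still interior to the epigraph.

By Lemma 6,
$$\Big(w-\frac\eta{2m}\mathbf e,\ a'\Big)=t_0(v_0,a_0)+t_1(v_1,a_1),\qquad t_i\ge0,\quad t_0+t_1=1-\eta,$$
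with $(v_0,a_0)\in D_0'$ and $(v_1,a_1)\in D_+$. Since $(v_0)_d=0$, we have $(v_1)_d>0$.

Choose an interface block $(p_0,z_0,\ell_0)$ and a bulk block $(p_1,z_1,\ell_1)$ with
$$|z_i/p_i-v_i|<\frac\eta{8m},\qquad|\ell_i/p_i-a_i|<\eta,\qquad(z_1)_d>0.$$
Fix $s_0$ and $Y$ for which (3)–(5) hold with these blocks. Let $V=\{v:|v-w|<\eta/(8m)\}$.

Say that $(n,x)$ *has cost* $\kappa\ge0$ if $u_n\ge s_0e^{-\kappa}h_x$. A move (3) or (4) turns cost $\kappa$ into cost $(\kappa+\ell)_+$. So $j$ identical moves turn it into $(\kappa+j\ell)_+$. By the hypothesis on $\varphi$ and (5), some point $(n_1,0)$ has finite cost.

Given $x\in nV$, put
$$j_i=\lfloor t_in/p_i\rfloor,\qquad y=x-j_1z_1,\qquad k=n-n_1-j_0p_0-j_1p_1=\eta n+O(1).$$
Uniformly in $x$,
$$\Big|y-j_0z_0-\frac{\eta n}{2m}\mathbf e\Big|\le\frac{\eta n}{4m}+O(1).$$
So for large $n$ we have $y_d\ge Y$ and $|y-j_0z_0|\le\lfloor k/m\rfloor$. Starting from $(n_1,0)$, proceed in three stages.

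1. Make $j_0$ interface moves, reaching $j_0z_0$. Since $a_0\ge0$, the cost is at most $nt_0(a_0+\eta)+O(1)$.
2. Connect to $y$ in $k$ steps. This adds $b_0\eta n+O(1)$ to the cost.
3. Make $j_1$ bulk moves. They are allowed because $y_d\ge Y$ and $(z_1)_d>0$.

We arrive at $(n,x)$ with cost at most $\big(n(a'+\eta+b_0\eta)+O(1)\big)_+$. For large $n$ this is at most $n\max(a,0)$. ∎

### Conclusion

*Part 1.* Each $w\in K$ satisfies $\xi\cdot w>\Gamma_+(\xi)$ for some $\xi$. Proposition 7 then gives exponential decay for $x/n$ near $w$ in $\overline{H_+}$. By compactness this handles $K\cap\{|w|\le R\}$. For large $R$, the rest is handled by $u_n\le CL^{n+k}h$ and (1).

*Part 3.* This follows from Propositions 7 and 8, the boundedness of the orbit, and the continuity of $\rho_+$ on the interior of its domain.

*Part 2.* If $r_+=0$, use the first assertion of Lemma 2. Suppose $r_+>0$. By (M3), for small $s>0$ there is $p$ with $L_+^p[s]\ge Q_+^p[s]\ge2s$. Thus
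$$\Lambda_+(0)>0.\tag{8}$$

Let $w\in\operatorname{int}\mathcal W_+$. Then $\xi\cdot w-\Gamma_+(\xi)\le-\eta|\xi|_1$ for some $\eta>0$ and all $\xi$. Near $\xi=0$ the same expression is at most $-\Lambda_+(0)/2$, by continuity of $\Lambda_+$. Hence $\rho_+(w)<0$.

Proposition 8 with $a=0$ and compactness now give $\delta>0$ and a neighbourhood $K'$ of $K$ such that $u_n\ge\delta$ on $M\times nK'$ for large $n$. Lemma 2 completes the proof. ∎

## 6. Proof of Theorem 3

The sequence $W_n=Q^n\bar r$ decreases to $W$. So $\overline QW\le\inf_nQW_n=W$. Conversely, let $\psi\in X_+$ with $\psi\ge W$. By Dini's theorem, $\max(\psi,W_n)\to\psi$ locally uniformly. Hence $Q\psi=\lim Q[\max(\psi,W_n)]\ge W$, and $\overline QW=W$. If the orbit is precompact, $W$ is continuous and so $QW=W$.

Given $\theta_k$ and $x_k\to\pm\infty$, choose $n_k\to\infty$ with $(W_{n_k}-W)(\theta_k,x_k)\to0$. Lemma 2 then shows that $W(\cdot,-\infty)=0$. It also shows that $W(\cdot,+\infty)=r_+$, provided that
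$$W\ge\delta>0\quad\text{on }M\times[Y,\infty)\text{ for some }\delta,Y.\tag{9}$$

*Part 1.* Lemma 3 gives $p$, $z<0$, $0<\delta\le\inf\bar r$ and $Y$ with
$$Q^p[\delta h_y]\ge\delta h_{y+z}\qquad(y\ge Y).\tag{10}$$
For $x\ge Y$, start from $\bar r\ge\delta h_{x-jz}$ and apply (10) $j$ times. This gives $W_{jp}\ge\delta h_x$ for every $j$, which proves (9).

*Part 2.* By (8) and Lemma 5, there is $(v_1,a_1)\in D_+$ with $a_1<0$. Then $\Lambda_+(\mu)\ge\mu v_1$ for all $\mu$, so $-c_-\le v_1$. It follows that $-c_-\mu\le\Lambda_+(\mu)$ for all real $\mu$. By the Fenchel–Moreau theorem, $(-c_-,0)\in D_+$.

Suppose $c_->0$. By convexity, $D_+$ contains a point with both coordinates negative. So there is a bulk block with $z<0$ and $\ell<0$. Then (4) gives (10), and hence (9).

Suppose $c_-\le0$ and $\lambda>0$. Then $v_1\ge0$. By (K3), $D_+$ contains a point with first coordinate $1/m$. By convexity it contains some $(v,a)$ with $v>0>a$. Since $\Gamma_+=\max(\Lambda_+,0)$, we get $[0,v]\subset\mathcal W_+$.

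As $\lambda>0$, there is an interface block with $\ell<0$. By (3) and the monotonicity of $W_n$ in $n$, there is $\delta>0$ with $W_n\ge\delta h$ for all $n$. Therefore $W\ge Q^n[\delta h]$ for all $n$. Apply Theorem 1(2) with $K=[v/3,2v/3]$. The sets $nK$, for $n$ large, cover a half-line, so (9) holds.

*Part 3.* Choose $\nu>0$ with $\Lambda_+(-\nu)<0$. Choose $p$ with $L_-^p1\le\frac14$ and $L_+^pe_{-\nu}\le\frac14e_{-\nu}$, and let $f=1+e^{\nu x}$. By Lemma 4 and (K1), $L^pf\le\frac12f$ for large $|x|$. So $L^pf\le\frac12f+\chi$ for some compactly supported $\chi\in X_+$. By induction,
$$L^{kp}f\le2^{-k}f+\sum_{j=0}^{k-1}2^{j+1-k}L^{jp}\chi.$$
Since $\lambda<0$, (6) shows that the right side tends to $0$ locally uniformly. Every orbit satisfies $u_{kp+i}\le\|u_i\|L^{kp}f$ for $0\le i<p$. ∎

## 7. Applications

### A general class of KPP maps

For $i=1,\dots,N$ and $x\in\mathbb R^d$, consider mild solutions of
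$$\begin{aligned}\partial_tu_i={}&a_i\Delta u_i+J_i*u_i-\beta_iu_i+F_i(t,x_d-ct,u(t,x))\\&+\int G_i\big(t,x_d-z_d-ct,u(t-\tau,x-z)\big)\,\pi(dz).\end{aligned}\tag{11}$$
Here $c,\beta_i\in\mathbb R$ and $a_i,\tau\ge0$. We assume the following.

- The kernels $J_i\ge0$ and the probability measure $\pi$ have all exponential moments. For each $i$, either $a_i>0$ or $J_i$ has a positive lower bound near $0$.
- The maps $F(t,s,u)$ and $G(t,s,u)$ take values in $\mathbb R_+^N$. They are continuous, $1$-periodic in $t$, and nondecreasing and uniformly Lipschitz in $u\in\mathbb R_+^N$. They converge as $s\to\pm\infty$, locally uniformly in $(t,u)$.
- There are matrices $F_0(t,s)$ and $G_0(t,s)$ such that $F_0u-F$ and $G_0u-G$ are nonnegative and uniformly $o(|u|)$ as $u\to0$. Their entries are bounded and uniformly continuous. Each entry is identically zero or has positive infimum, and $F_0+G_0$ is irreducible.
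- Solutions with bounded data are bounded. In each limiting system, the solutions with positive constant data converge to a single $1$-periodic solution, which is positive or zero.

Sign-changing growth rates are allowed through the terms $\beta_iu_i$. Let $\tau_1=\max(\tau,1)$ and $M=[-\tau_1,0]\times\{1,\dots,N\}$. Let $Q$ be the time-one map on solution segments, in the frame moving with velocity $c\mathbf e$. These segments cover all real times.

**Proposition 9.** This map satisfies (M1)–(M3) and is a KPP map. Theorem 1 applies to all compactly supported data that are nonzero at time $0$.

*Proof.* The operator $a_i\Delta+c\partial_d+J_i*{}-\beta_i$ generates a positive convolution semigroup $S_i(t)$ with all exponential moments. Write (11) in Duhamel form, and let $L$ be the time-one map of the linearized system.

Picard iteration gives order preservation and $Q\le L$. Gronwall's inequality gives continuity and (M2) in the norm $\|e^{-|x|}\psi\|$, (K1) in the norm $\|\psi/e_\xi\|$, and (K2) in the supremum norm. Boundedness and (M3) are assumed.

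*Positivity.* Let $v\ge0$ solve the linearized system. Suppose $v_i(t_0,\cdot)\ge1$ on $\{|x-x_0|\le\eta\}$ for some $i$ and $t_0\ge0$. The function $S_i(t)\mathbf 1_{\{|x|\le\eta\}}$ has a positive lower bound on each compact subset of $\{t>0\}$. Duhamel's formula passes such bounds along each nonzero entry of $F_0+G_0$, with a time lag of at most $\tau$. By irreducibility:

> **(P)** On each compact subset of $\{t>N\tau\}$, all components of $v(t_0+t,x_0+x)$ have a positive lower bound depending only on $\eta$ and the subset.

Fix an integer $k>N\tau+\tau_1$. Then (P) gives the inequality in (K3) for every power at least $k$. Together with (K2), it also gives the positivity required of the data in Theorem 1.

*Proof of (K4), with $m=2k$.* Let $v^\psi$ be the linear solution with data $0\le\psi\le1$. Iterating Duhamel's formula gives $v^\psi=\sum_{j\ge0}v^{(j)}$. Each term is nonnegative, and is monotone and homogeneous of degree $j$ in $(F_0,G_0)$. For some $C_0$ and all $t\le n$,
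$$\|v^{(j)}(t)\|\le e^{C_0n}(C_0n)^j/j!.$$
With $R=(1+e)C_0+1/\varepsilon$, the terms with $j>Rn$ sum to at most $e^{-n/\varepsilon}$.

Choose $\eta\le1$ so that a translation by $|z|\le\eta$ multiplies each nonzero entry of $F_0$ and $G_0$ by at least $e^{-\varepsilon/R}$. Comparing the terms with $j\le Rn$ gives
$$v^{T_z\psi}(t,x+z)\ge e^{-\varepsilon n}\big(v^\psi(t,x)-e^{-n/\varepsilon}\big)\qquad(-\tau_1\le t\le n,\ |z|\le\eta).$$

Let $\mu=\max_{B_x}L^nh_y$ be attained in component $i$ at $(t^*,x^*)$, where $t^*\in[n-\tau_1,n]$. We have $L^kh_y\ge\kappa h_{y+z}$ for $|z|\le1$, with $\kappa>0$ fixed. By periodicity in time,
$$v_i^{h_y}(t^*+k,x^*+z)\ge\kappa e^{-\varepsilon n}(\mu-e^{-n/\varepsilon})\qquad(|z|\le\eta).$$
Apply (P) on $[k-\tau_1,k+\tau_1]\times\{|x|\le2\}$. It gives
$$\min_{B_x}L^{n+2k}h_y\ge\kappa_\varepsilon e^{-\varepsilon n}(\mu-e^{-n/\varepsilon})$$
with $\kappa_\varepsilon>0$. This is (K4). ∎

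### Example 1: an explicit shape

Consider $u_t=\Delta u+u(q(x_d-ct)-u)$, where $q$ is continuous with finite limits $q_\pm$ and $q_->0$. This has the form (11) after adding and subtracting $\beta u$ and truncating at large $u$. Let $E\ge\max q_\pm$ be the top of the spectrum of $\partial_s^2+q$ on $L^2(\mathbb R)$, and suppose $c>2\sqrt E$.

It is classical that nonnegative solutions of $v_t=v_{ss}+qv$ with nonzero compactly supported data have local exponential growth rate $E$. Removing the drift by the factor $e^{-cs/2}$ gives, with $|\cdot|_2$ the Euclidean norm,
$$\Lambda_\pm(\xi)=|\xi|_2^2-c\xi_d+q_\pm,\qquad\hat\lambda(\xi')=\lambda(\xi')=|\xi'|_2^2+E-c^2/4.$$
Taking $\xi=\frac c2\mathbf e$ shows that both sets $\mathcal W_\pm$ lie in $H_-$.

Put $\mu=c/2-\sqrt{E-q_-}>0$. Then $\hat\lambda\ge\Lambda_-$ exactly when $\mu\le\xi_d\le c-\mu$. Computing the conjugate, the spreading set in the original frame is
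$$c\mathbf e+\mathcal W_-=\big\{w:\ |w|_2^2\le4q_-+(w_d-2\mu)_+^2\big\}.$$
If $\mu\ge\sqrt{q_-}$, this is the usual ball. Otherwise it is a ball with a tangent paraboloidal cap. The tip moves at speed $\mu+q_-/\mu$, which is the one-dimensional nonlocally pulled speed of [5–7].

Now take $d=1$, $q_+<0$, $E>q_-$ and $c$ slightly larger than $2\sqrt E$, and reflect $x$. This is the setting of [1] without (A1). The invaded interval is strictly larger than that of the favourable limit, so the correction $\hat\lambda$ is necessary.

### Example 2: condition (b) of Theorem 2 can fail

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $x\le0$ and $\chi=0$ on $x\ge1$. Consider
$$u_t=u_{xx}+\tfrac12u_x+u^2(1-u)-\chi(x)u.$$
For $u_t=u_{xx}+u^2(1-u)$, all nonzero nonnegative data spread to $1$ with speed at least the minimal wave speed [13], which is $1/\sqrt2$. So (UC) holds with $c_\pm^*=1/\sqrt2\mp\frac12>0$. Hypothesis (A1), strong positivity and annihilation at $-\infty$ also hold.

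However, $\bar u=\frac1{16}\min(1,e^{-x/4})$ is a supersolution. On $x>0$ we have $\bar u''+\frac12\bar u'=-\bar u/16\le-\bar u^2$. On $x<0$ the reaction is negative, and the corner at $0$ is concave. Data below $\bar u$ therefore never spread. Thus subhomogeneity cannot simply be deleted from [1, Theorem 3.1].
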